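\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}
\hypersetup{hidelinks}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\THH}{\operatorname{THH}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bR}{\overline{\mathcal{R}}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}

\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}

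\title{Computing $\THH_*(ku)$ with the cup product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the known presentation of the topological Hochschild homology of $p$-local connective complex $K$-theory as a $ku_*$-module, at every prime $p$. We work in topological Hochschild cohomology, where the whole answer follows from one family of multiplicative relations. These relations come from the long exact sequence of multiplication by the Bott element and from the denominators of the logarithm. The presentation of $\THH_*(ku)$ is then obtained by transposing a matrix. The proof starts from B\"okstedt's results on $\F_p$ and $\Z$. It uses neither the Adams summand nor a spectral sequence.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

Let $p$ be a prime and let $ku$ be $p$-local connective complex $K$-theory, with $ku_*=\Z_{(p)}[u]$. This article gives a new proof of the presentation of the $ku_*$-module $\THH_*(ku)$ that is the main result of Chaminadour's paper \cite{Cha}. The presentation is stated here as Theorem~\ref{thm:main}.

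The first computation of this kind is that of $\THH_*(\ell)$, where $\ell$ is the Adams summand, by Angeltveit, Hill and Lawson \cite{AHL}. They compare four Bockstein spectral sequences, starting from the work of McClure and Staffeldt \cite{MS}. The mod $p$ homotopy of $\THH(ku)$ is due to Ausoni \cite{Aus}. Lee \cite{Lee} obtained $\THH_*(ku)$ at odd primes by descent from $\THH$ relative to $MU$, using Dyer--Lashof operations, formulas for the right unit and Bockstein spectral sequences for a cobar complex; at $p=2$ he relies on \cite{AHL}. Chaminadour takes the result of \cite{AHL} as input and transports its differentials to $ku$ through a gathered spectral sequence.

We compute instead the Hochschild \emph{cohomology} ring $\cR=\THH^*(ku;ku_p)$. Suppose for this overview that $p$ is odd. The even part of $\THH^*(ku;H\Z_p)$ is a quotient of a divided power algebra, and the odd part is generated over it by one class $x$ of degree~$3$. The boundary map
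\begin{equation*}
  \partial:\THH^*(ku;H\Z_p)\longrightarrow \cR^{*+3}
\end{equation*}
is $\cR$-linear, so the essential question is how often $p^{n-1}\partial x$ can be divided by $u$. The denominators of the logarithm show that this can be done at most $p^n-3$ times. A short induction shows that the bound is attained, and produces classes $e_n\in\cR^{2p^n}$ for $n\geq 1$ with
\begin{equation*}
  u^{p^n-2}e_n=0,\qquad p\,e_n=\varepsilon_n e_{n-1}^p+u^{p^{n+1}-p^n}e_{n+1},
\end{equation*}
where $e_0=0$ and the $\varepsilon_n$ are units. Multiplying these relations by monomials in the $e_n$ gives a presentation of the module $\cR$, whose transpose presents the torsion of $\THH_*(ku)$. The first relation accounts for all the differentials found in \cite{Cha}, and the second for all the hidden extensions.

Hochschild cohomology already appears in \cite[Section~5]{AHL}. There the ring $\THH^*(\ell;H\Z_{(p)})$ is determined, its divided powers are lifted by means of $MU$, and cap products with the lifts are used to propagate differentials in homology. That is the closest precedent for our method. What we add is the induction of Proposition~\ref{prop:key}, which constructs the lifts and their relations at the same time, and the observation that these relations determine everything.

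Section~\ref{sec:background} recalls the cup product and extracts what we need from the logarithm. Section~\ref{sec:review} treats Eilenberg--Mac Lane coefficients. We compute $\cR$ in Section~\ref{sec:cohomology} and dualize in Section~\ref{sec:homology}, where we also recover the Bockstein differentials.

\subsection{Notations and conventions}

We work with commutative $S$-algebras and their modules as in \cite{EKMM}. All smash products and function spectra $F(-,-)$ are derived. The $p$-completion of $ku$ is $ku_p$. We use the following notations:
\begin{itemize}
\item $P(u)=\Z_p[u]$ and $P_r(u)=\Z_p[u]/(u^r)$. The class $u$ has degree $2$ in homology and degree $-2$ in cohomology.
\item $\Gamma$ is the divided power algebra over $\Z_p$ with basis $\gamma_m$ in degree $2m$, $m\geq 0$, so that $\gamma_i\gamma_j=\binom{i+j}{i}\gamma_{i+j}$.
\item $\nu$ is the $p$-adic valuation, with $\nu(0)=\infty$, and $\doteq$ means equality up to a unit of $\Z_p$.
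\item $\delta_n=p^{n+1}-p^n$.
\item $n_0=1$ if $p$ is odd and $n_0=2$ if $p=2$. In both cases $q=p^{n_0}$.
\end{itemize}

\section{Topological Hochschild homology and cohomology}
\label{sec:background}

\subsection{The cup product}
\label{sec:cup}

Let $K\to A\to B$ be maps of commutative $S$-algebras and let $M$ be a $B$-module, regarded as a symmetric $A$-bimodule. Topological Hochschild cohomology is
\begin{equation*}
  \THH^j_K(A;M)=\pi_{-j}F_{A\wedge_KA}(A,M)\cong\pi_{-j}F_A(\THH^K(A),M).
\end{equation*}
We omit $K$ when $K=S$. If $X$ is an $A$-bimodule, the cup product of bimodule maps $f:X\to\Sigma^iM$ and $g:A\to\Sigma^jB$ is
\begin{equation*}
  X\simeq X\wedge_AA\xrightarrow{\ f\wedge g\ }\Sigma^{i+j}M\wedge_AB\longrightarrow\Sigma^{i+j}M.
\end{equation*}
It makes $\THH^*_K(A;B)$ an associative $B_*$-algebra and $\pi_{-*}F_{A\wedge_KA}(X,M)$ a right module over it, naturally in all the variables. We will not need any commutativity of this product.

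The pinch map of the circle gives $\THH^K(A)=S^1\otimes A$ a counital coproduct
\begin{equation*}
  \THH^K(A)\longrightarrow\THH^K(A)\wedge_A\THH^K(A),
\end{equation*}
which is a map of commutative $A$-algebras \cite{AR}. The cup product on $\THH_K^*(A;B)$ is dual to it. To see this, use $[0,1]\otimes A$ as a model for the bimodule $A$; the equivalence $A\simeq A\wedge_AA$ then comes from cutting the interval in two.

\subsection{The suspension map and the logarithm}

The unit of $\THH(ku)$ is split by the augmentation, so there is a splitting of $ku$-modules
\begin{equation*}
  \THH(ku)\simeq ku\vee N.
\end{equation*}
Let $\overline{ku}$ be the cofiber of $S_{(p)}\to ku$. The skeleta of the cyclic bar construction filter $N$, with quotients $\Sigma^s ku\wedge\overline{ku}^{\wedge s}$ for $s\geq 1$. The first stage gives the suspension map
\begin{equation*}
  \sigma:\pi_*(ku\wedge ku)\longrightarrow\pi_*(ku\wedge\overline{ku})\longrightarrow\pi_{*+1}N.
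\end{equation*}
Write $u$ and $v$ for the left and right Bott elements in $\pi_2(ku\wedge ku)$. As is customary, the class $\sigma(v)\in\pi_3N$ is called $\sigma u$.

Rationally, $\pi_*(ku\wedge ku)$ is $\Q[u,v]$ and $\THH_*(ku)$ is the Hochschild homology of $\Q[u]$. Hence $\pi_*N\otimes\Q=\Q[u]\{\sigma u\}$ is the module of K\"ahler differentials, and $\sigma$ is the map $a\otimes b\mapsto a\,db$:
\begin{equation}\label{eq:derivative}
  \sigma(f(u,v))=\frac{\partial f}{\partial v}(u,u)\,\sigma u.
\end{equation}

\begin{lemma}\label{lem:log}
  For each $n\geq 1$ there is a class $\lambda_n\in\pi_{2p^n-1}N$ with rational image $p^{-n}u^{p^n-2}\sigma u$.
\end{lemma}
\begin{proof}
  We use the classical cooperations of \cite{AHS}. The standard complex orientation of $ku$ gives two orientations $y_L$ and $y_R$ of $ku\wedge ku$, and so $y_R=\sum_{m\geq 1}b_{m-1}y_L^m$ for some $b_{m-1}\in\pi_{2m-2}(ku\wedge ku)$. If $\xi\in H^2(\mathbb{CP}^\infty;\Q)$ is the first Chern class, the Chern character gives $1+uy_L=\exp(u\xi)$ and $1+vy_R=\exp(v\xi)$. Rationally, we therefore have $1+vy_R=(1+uy_L)^{v/u}$, that is,
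  \begin{equation*}
    b_{m-1}=\frac{(v-u)(v-2u)\cdots(v-(m-1)u)}{m!}.
  \end{equation*}
  For $m\geq 2$, formula \eqref{eq:derivative} gives
  \begin{equation*}
    \sigma(b_{m-1})=\frac{(-1)^m}{m(m-1)}\,u^{m-2}\sigma u.
  \end{equation*}
  Take $m=p^n$ and $\lambda_n=(-1)^m(m-1)\sigma(b_{m-1})$.
\end{proof}

\begin{lemma}\label{lem:bottom}
  The groups $\pi_jN$ are finitely generated over $\Z_{(p)}$ and vanish for $j<3$. The group $\pi_3N$ is free of rank one, and $\sigma u$ is $q/p$ times a generator.
\end{lemma}
\begin{proof}
  The spectrum $\overline{ku}$ is of finite type and has no homotopy below degree~$2$. So the $s$-th filtration quotient of $N$ is of finite type and has no homotopy below degree $3s$. This proves the first assertion and identifies $\pi_3N$ with $\pi_2\overline{ku}$, giving an exact sequence
  \begin{equation*}
    0\to\Z_{(p)}\{\sigma u\}\to\pi_3N\to\pi_1S_{(p)}\to 0.
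  \end{equation*}
  If $p$ is odd, the last group is zero. If $p=2$, it has order $2$. In that case $\lambda_1$ is rationally $\sigma u/2$, so $\pi_3N$ is free on $\lambda_1$.
\end{proof}

\section{Review of the results with coefficients in $H\Z_p$}
\label{sec:review}

The results of this section are essentially known. We include proofs, so that the only computations of $\THH$ that we assume are the following two. Published proofs of both can be found in \cite{KN}.

\begin{theorem}[B\"okstedt \cite{Bok}]\label{thm:bokstedt}
  The ring $\THH_*(H\F_p)$ is polynomial over $\F_p$ on one class of degree $2$. For $m\geq 1$, one has $\THH_{2m-1}(H\Z_{(p)})\cong\Z_{(p)}/m$ and $\THH_{2m}(H\Z_{(p)})=0$.
\end{theorem}

In this section we write $H$ for $H\Z_{(p)}$.

\subsection{Topological Hochschild cohomology of the integers}

In the language of Mac Lane cohomology, the next result is due to Franjou and Pirashvili \cite{FP}. Our proof uses $\THH$ relative to $S[z]$, as in \cite{BMS} and \cite{KN}.

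\begin{proposition}\label{prop:integers}
  The ring $\cD=\THH^*(H;H\Z_p)$ is isomorphic to $\Gamma/(\gamma_1)$.
\end{proposition}
\begin{proof}
  By Theorem~\ref{thm:bokstedt} and universal coefficients, $\cD$ is concentrated in even degrees and $\cD^{2m}\cong\Z_p/m$ for $m\geq 0$. As $\gamma_1\gamma_{m-1}=m\gamma_m$, it is enough to find a surjection of graded $\Z_p$-algebras $\Gamma\to\cD$.

  Map $S[z]=\Sigma^\infty_+\mathbb{N}$ to $H$ by $z\mapsto p$, and let $C=\THH^{S[z]}(H)$. Then $C\simeq\THH(H)\wedge_\Lambda H$, where $\Lambda=\THH(S[z];H)$. The homotopy of $\Lambda$ is the Hochschild homology of $\Z[z]$ with coefficients in $\Z_{(p)}$, which is $\Z_{(p)}$ in degrees $0$ and $1$ and zero otherwise. The Postnikov sequence $\Sigma H\to\Lambda\to H$ thus gives a cofiber sequence of $H$-modules
  \begin{equation}\label{eq:relative}
    \Sigma C\longrightarrow\THH(H)\longrightarrow C.
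  \end{equation}
  By induction on $j$, each $\pi_jC$ is finitely generated over $\Z_{(p)}$.

  Base change along $z\mapsto 0$ gives $C\wedge_HH\F_p\simeq\THH(H\F_p)$. By Theorem~\ref{thm:bokstedt} and Nakayama's lemma, $\pi_*C=\Z_{(p)}[\theta]$ with $|\theta|=2$. The class $\theta$ is primitive for degree reasons, so the dual ring $\THH^*_{S[z]}(H;H\Z_p)$ is $\Gamma$. Finally, \eqref{eq:relative} gives exact sequences $\Gamma^{2m}\to\cD^{2m}\to\Gamma^{2m-1}=0$, so the ring map $\Gamma\to\cD$ is onto.
\end{proof}

\subsection{Topological Hochschild cohomology of $ku$ with coefficients in $H\Z_p$}

Let $\cA=\Gamma/(\gamma_1,\gamma_2)$. The group $\cA^{2m}$ is the quotient of $\Z_p$ by $m$ and $\binom{m}{2}$. Thus $\cA^0=\Z_p$, and for $m>0$
\begin{equation}\label{eq:orders}
  \cA^{2m}\cong
  \begin{cases}
    \Z/p^{\nu(m)-n_0+1} & \text{if $q$ divides $m$,}\\
    0 & \text{otherwise.}
  \end{cases}
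\end{equation}
Legendre's formula for the valuation of a factorial gives
\begin{equation}\label{eq:digits}
  \gamma_{p^n}^p\doteq p\gamma_{p^{n+1}},\qquad
  \prod_j\gamma_{p^j}^{a_j}\doteq\gamma_m\quad\text{if } m=\sum_j a_jp^j \text{ with } 0\leq a_j<p.
\end{equation}

The following is the analogue for $ku$ of a result on $\ell$ in \cite[Section~5]{AHL}. The exact sequence in its proof is a cohomological two-row version of the Brun spectral sequence \cite{Bru,Hon}; see also \cite[Section~3]{AKC}.

\begin{proposition}\label{prop:modu}
  Let $\cE=\THH^*(ku;H\Z_p)$. The even part of $\cE$ is the ring $\cA$. The odd part is $x\cA$, where $x\in\cE^3$ takes the value $q/p$ on $\sigma u$.
\end{proposition}
\begin{proof}
  In positive degrees, $\cE$ is the cohomology of the $H$-module $H\wedge_{ku}N$. By Lemma~\ref{lem:bottom} and universal coefficients, $\cE^3$ is free on a class $x$ as in the statement, and $\cE^4$ is torsion-free.

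  By extension of scalars, $\cE=\pi_{-*}F_{H\wedge H}(H\wedge_{ku}H,H\Z_p)$. Since $H=ku/u$, the homotopy of $H\wedge_{ku}H$ is $\Z_{(p)}$ in degrees $0$ and $3$ and zero otherwise. Its Postnikov sequence $\Sigma^3H\to H\wedge_{ku}H\to H$ is a cofiber sequence of $H$-bimodules, and it induces an exact sequence of right $\cD$-modules
  \begin{equation*}
    \cD^{j-4}\xrightarrow{\ \kappa\ }\cD^j\longrightarrow\cE^j\longrightarrow\cD^{j-3}\xrightarrow{\ \kappa\ }\cD^{j+1}.
  \end{equation*}
  Here $\cD\to\cE$ is the ring map induced by $ku\to H$, and $\kappa$ is multiplication by an element of $\cD^4\cong\Z_p/2$. This group maps to zero in the torsion-free group $\cE^4$, so the element is the generator $\gamma_2$. Hence $\cE^{\ev}=\cA$, and $\cE^{\odd}$ is the annihilator of $\gamma_2$ in $\cD$, shifted by $3$.

  If $p$ is odd, the annihilator is $\cD$. If $p=2$, then $\cD^{2m}=0$ for odd $m$, and for even $m$ the class $\gamma_2\gamma_m=\binom{m+2}{2}\gamma_{m+2}$ has order exactly $2$; so the annihilator is $2\cD$. In both cases $\cE^{\odd}$ is generated by $\cE^3$.
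\end{proof}

\section{Topological Hochschild cohomology of $ku$}
\label{sec:cohomology}

In this section we compute $\cR=\THH^*(ku;ku_p)$. As a $P(u)$-module it splits as $P(u)\oplus\bR$, where $\bR=\pi_{-*}F_{ku}(N,ku_p)$. The modules $\cR$ and $\bR$ agree in positive degrees.

\subsection{The exact sequence of the multiplication by $u$}

The cofiber sequence of $ku_p$-modules $\Sigma^2ku_p\to ku_p\to H\Z_p$ gives an exact sequence of right $\cR$-modules
\begin{equation}\label{eq:les}
  \cR^{j+2}\xrightarrow{\ u\ }\cR^j\xrightarrow{\ \rho\ }\cE^j\xrightarrow{\ \partial\ }\cR^{j+3}\xrightarrow{\ u\ }\cR^{j+1},
\end{equation}
in which $\rho$ is a ring map. The coefficients were completed in order to have the following form of Nakayama's lemma.

\begin{lemma}\label{lem:nakayama}
  Let $\cM\subset\cM'$ be graded $P(u)$-submodules of $\cR$, with $\cM$ finitely generated over $\Z_p$ in each degree. If $\cM'=\cM+u\cM'$, then $\cM'=\cM$.
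\end{lemma}
\begin{proof}
  By induction on $r$, the $\Z_p$-modules $\THH^j(ku;ku_p/u^r)$ are finitely generated, hence compact. Their $\lim^1$ over $r$ therefore vanishes, and their limit is $\cR^j$. Give $\cR^j$ the limit topology. Since $\cM'=\cM+u^r\cM'$ for every $r$, the subgroup $\cM^j$ is dense in $(\cM')^j$. It is also compact, hence closed.
\end{proof}

\begin{lemma}\label{lem:bound}
  For $n\geq n_0$, the class $p^{n-n_0}\partial x$ is not divisible by $u^{p^n-2}$ in $\cR$.
\end{lemma}
\begin{proof}
  The obstruction to lifting $y\in\cE^3$ to $\THH^3(ku;ku_p/u^{r+1})$ is the image of $\partial y$ in $\THH^6(ku;ku_p/u^r)$. It vanishes if $u^r$ divides $\partial y$. If the lemma were false, $p^{n-n_0}x$ would thus lift to a map of $ku$-modules
  \begin{equation*}
    f:\THH(ku)\longrightarrow\Sigma^3ku_p/u^{p^n-1}.
  \end{equation*}
  We would have $f_*(\sigma u)=p^{n-n_0}q/p=p^{n-1}$. The homotopy of the target is free over $\Z_p$, so Lemma~\ref{lem:log} would give $p^nf_*(\lambda_n)=p^{n-1}u^{p^n-2}$ in $P_{p^n-1}(u)$. This is impossible.
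\end{proof}

\subsection{Multiplicative generators and their relations}

The next proposition is the heart of the computation. Generators are also normalized by means of a boundary map, in homology, in \cite[Section~5.3]{Cha}.

\begin{proposition}\label{prop:key}
  Set $e_{n_0-1}=0$. There are classes $e_n\in\cR^{2p^n}$ and units $\varepsilon_n\in\Z_p$, for $n\geq n_0$, such that:
  \begin{enumerate}
  \item $\rho(e_n)\doteq\gamma_{p^n}$;
  \item $u^{p^n-3}e_n=p^{n-n_0}\partial x$, and consequently $u^{p^n-2}e_n=0$;
  \item $pe_n=\varepsilon_ne_{n-1}^p+u^{\delta_n}e_{n+1}$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  The class $\partial x$ has degree $6$, and $\cE^{2m}=0$ for $3\leq m<q$. By \eqref{eq:les} we can write $\partial x=u^{q-3}e_{n_0}$. By Lemma~\ref{lem:bound}, $e_{n_0}$ is not divisible by $u$, so $\rho(e_{n_0})$ generates $\cA^{2q}\cong\Z/p$. This gives 1 and 2 for $n=n_0$.

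  Suppose that $e_{n_0},\dots,e_n$ satisfy 1 and 2. By \eqref{eq:digits}, or by \eqref{eq:orders} when $n=n_0$, there is a unit $\varepsilon_n$ such that
  \begin{equation*}
    w=pe_n-\varepsilon_ne_{n-1}^p
  \end{equation*}
  lies in the kernel of $\rho$. So $u$ divides $w$. Since $u^{p^n-3}$ kills $e_{n-1}$, we have
  \begin{equation}\label{eq:w}
    u^{p^n-3}w=p^{n+1-n_0}\partial x.
  \end{equation}
  By Lemma~\ref{lem:bound}, $u^{\delta_n+1}$ does not divide $w$. Write $w=u^iy$ with $i$ maximal. Then $1\leq i\leq\delta_n$, and $y$ has degree $2(p^n+i)$.

  Every monomial of this degree in $e_{n_0},\dots,e_n$ is killed by $u^i$. Indeed, let $j$ be the smallest index that occurs in it. Then $p^j$ divides $p^n+i$, and hence divides $i$. Thus $i\geq p^j$ and $u^ie_j=0$.

  It follows that $\rho(y)$ is not in the $\Z_p$-subalgebra generated by $\rho(e_{n_0}),\dots,\rho(e_n)$. For otherwise $y=y'+uy''$ with $y'$ a linear combination of such monomials, and $w=u^{i+1}y''$ contradicts the choice of $i$. By \eqref{eq:digits}, this subalgebra contains $\cA^{2m}$ for all $m<p^{n+1}$, as well as $p\cA^{2p^{n+1}}$. We conclude that $i=\delta_n$ and that $\rho(y)$ generates $\cA^{2p^{n+1}}$.

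  Set $e_{n+1}=y$. Then 3 holds for $n$ and 1 holds for $n+1$, and \eqref{eq:w} is 2 for $n+1$.
\end{proof}

For a multiple $m=\sum_{j\geq n_0}a_jp^j$ of $q$, with $0\leq a_j<p$, define
\begin{equation*}
  c_m=\Big(\prod_{j:\,a_j=p-1}\varepsilon_{j+1}\Big)\,e_{n_0}^{a_{n_0}}e_{n_0+1}^{a_{n_0+1}}\cdots\ \in\cR^{2m}.
\end{equation*}
In particular $c_0=1$. By \eqref{eq:digits}, $\rho(c_m)$ generates $\cA^{2m}$. The units are placed so that
\begin{equation}\label{eq:carry}
  \varepsilon_ne_{n-1}^pc_m=e_{n-1}c_{m+\delta_{n-1}}\qquad\text{for } n_0<n\leq\nu(m).
\end{equation}

\subsection{A presentation of $\THH^*(ku;ku_p)$}

We now write down the module suggested by Proposition~\ref{prop:key}, with a symbol $s_{m,n}$ standing for $e_nc_m$. Call a pair of integers $(m,n)$ \emph{admissible} if $m\geq 0$ and $n_0\leq n\leq\nu(m)$. Let
\begin{equation*}
  \cL=\bigoplus_{(m,n)\text{ admissible}}P_{p^n-2}(u)\{s_{m,n}\},\qquad |s_{m,n}|=2(m+p^n),
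\end{equation*}
and set $s_{m,n}=0$ for all other pairs. The formula
\begin{equation}\label{eq:beta}
  \beta(s_{m,n})=s_{m+\delta_{n-1},\,n-1}+u^{\delta_n}s_{m,\,n+1}\qquad\text{for $(m,n)$ admissible}
\end{equation}
defines a $P(u)$-linear endomorphism of $\cL$, because $u^{p^n-2}$ kills both terms. It preserves the submodule $\cL_+$ generated by the $s_{m,n}$ with $m>0$, and so it acts on $\cL_0=\cL/\cL_+$. Let $\cQ$, $\cQ_+$ and $\cQ_0$ be the cokernels of $p-\beta$ on $\cL$, $\cL_+$ and $\cL_0$.

On the free $\Z_p$-module $u^i\cL/u^{i+1}\cL$, the map $\beta$ lowers the index $n$, so $p-\beta$ is injective there. As $\bigcap_iu^i\cL=0$, it is injective on $\cL$. The same argument applies to $\cL_+$ and $\cL_0$.

\begin{lemma}\label{lem:model}
  The module $\cQ$ is concentrated in even degrees $\geq 6$ and has the following properties.
  \begin{enumerate}
  \item For $m>0$, the group $(\cQ/u\cQ)^{2m}$ is isomorphic to $\cA^{2m}$. When $q$ divides $m$, it is generated by $s_{m-p^{\nu(m)},\,\nu(m)}$.
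  \item For $m\geq 0$, the kernel of $u$ on $\cQ^{2m+6}$ is isomorphic to $\cA^{2m}$.
  \item The torsion subgroup of $\cQ$ is $\cQ_+$, which is finite in each degree, and the quotient is $\cQ_0$. For $k\geq 3$ we have $\cQ_0^{2k}\cong\Z_p$. The map $u:\cQ_0^{2k+2}\to\cQ_0^{2k}$ has cokernel $\Z/p$ if $k$ is a power of $p$, and is bijective otherwise.
  \item $\bigcap_ru^r\cQ=0$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The summand of $\cL$ generated by $s_{m,n}$ occupies the even degrees from $2m+6$ to $2(m+p^n)$. This gives the first assertion.

  1. The group has generators $s_{m-p^n,n}$ for $n_0\leq n\leq\nu(m)$, and relations $ps_{m-p^n,n}=s_{m-p^{n-1},n-1}$. Compare with \eqref{eq:orders}.

  2. The map $p-\beta$ is injective on $\cL$ and on $\cL/u\cL$. By the snake lemma, the kernel of $u$ on $\cQ$ is the cokernel of $p-\beta$ on the kernel of $u$ on $\cL$. In degree $2m+6$, the latter kernel has the basis $u^{p^n-3}s_{m,n}$ with $n_0\leq n\leq\nu(m)$, and
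  \begin{equation*}
    \beta(u^{p^n-3}s_{m,n})=u^{p^{n+1}-3}s_{m,n+1}.
  \end{equation*}
  So the cokernel is $\Z_p$ if $m=0$, and is the group \eqref{eq:orders} if $m>0$.

  3. As $p-\beta$ is injective on $\cL_0$, the sequence $0\to\cQ_+\to\cQ\to\cQ_0\to 0$ is exact. In each degree $\cL_+$ has finite rank, so $\cQ_+$ is finite. The group $\cQ_0^{2k}$ has generators $g_n=u^{p^n-k}s_{0,n}$ for $p^n\geq k$, and relations $pg_n=g_{n+1}$. It is therefore free on the first $g_n$. Multiplication by $u$ sends the generator of $\cQ_0^{2k+2}$ to the first $g_n$ with $p^n>k$, and the claim follows.

  4. Fix a degree $2k\geq 6$. For large $r$, the group $(u^r\cL)^{2k}$ is spanned by the $g_n$ with $p^n-k\geq r$. For large $n$, the relation $pg_n=g_{n+1}$ holds in $\cQ$ itself, since $u^{p^n-k}$ kills the first term of \eqref{eq:beta}. So in this degree the intersection is contained in $\bigcap_ip^i\cQ^{2k}$, which is zero by 3.
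\end{proof}

\begin{theorem}\label{thm:cohomology}
  The formula $\phi(s_{m,n})=e_nc_m$, for admissible $(m,n)$, defines an isomorphism of $P(u)$-modules $\phi:\cQ\to\bR$.
\end{theorem}
\begin{proof}
  By Proposition~\ref{prop:key}, the class $e_nc_m$ is killed by $u^{p^n-2}$, and
  \begin{equation*}
    pe_nc_m=\varepsilon_ne_{n-1}^pc_m+u^{\delta_n}e_{n+1}c_m.
  \end{equation*}
  The first term is zero if $n=n_0$, and is given by \eqref{eq:carry} otherwise. The second term is zero if $n=\nu(m)$, because $e_n$ is then a factor of $c_m$. These are the relations of $\cQ$, so $\phi$ is well defined.

  \emph{The image of $\phi$ is $\bR^{\ev}$.} Consider the maps
  \begin{equation*}
    \cQ/u\cQ\xrightarrow{\ \phi\ }\bR^{\ev}/u\bR^{\ev}\xrightarrow{\ \rho\ }\cA^{>0}.
  \end{equation*}
  The composite sends the generator in Lemma~\ref{lem:model}(1) to a unit multiple of $\rho(c_m)$, so it is bijective. The second map is injective by \eqref{eq:les}. Hence both maps are bijective, and Lemma~\ref{lem:nakayama} shows that $\phi(\cQ)=\bR^{\ev}$.

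  \emph{The map $\phi$ is injective.} By \eqref{eq:les} and Proposition~\ref{prop:modu}, the kernel of $u$ on $\bR^{\ev}$ is spanned over $\Z_p$ by the classes
  \begin{equation*}
    \partial(x\rho(c_m))=(\partial x)c_m=\phi(u^{q-3}s_{m,n_0}).
  \end{equation*}
  Each of them comes from the kernel of $u$ on $\cQ$. Let $\cK=\ker\phi$. In the exact sequence
  \begin{equation*}
    \ker(u|\cQ)\to\ker(u|\bR^{\ev})\to\cK/u\cK\to\cQ/u\cQ\to\bR^{\ev}/u\bR^{\ev},
  \end{equation*}
  the first map is thus onto and the last is injective. So $\cK=u\cK$, and $\cK=0$ by Lemma~\ref{lem:model}(4).

  \emph{The odd part of $\cR$ is zero.} For $m\geq 0$ we have surjections
  \begin{equation*}
    \cA^{2m}\xrightarrow{\ x\cdot\ }\cE^{2m+3}\xrightarrow{\ \partial\ }\ker(u|\cR^{2m+6}).
  \end{equation*}
  The last group is isomorphic to $\cA^{2m}$ by Lemma~\ref{lem:model}(2). A surjective endomorphism of a finitely generated $\Z_p$-module is injective, so $\partial$ is injective on $\cE^{\odd}$. Then \eqref{eq:les} gives $\cR^{\odd}=u\cR^{\odd}$, and $\cR^{\odd}=0$ by Lemma~\ref{lem:nakayama}.
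\end{proof}

\section{Topological Hochschild homology of $ku$}
\label{sec:homology}

\subsection{From cohomology to homology}

We return to homology by the Anderson duality of $ku$. This is a standard device; see \cite{GS} and \cite{DG}.

\begin{proposition}\label{prop:duality}
  There are short exact sequences, compatible with multiplication by $u$,
  \begin{equation*}
    0\to\Ext(\pi_{j-1}N,\Z_p)\to\cQ^{j+3}\to\Hom(\pi_jN,\Z_p)\to 0.
  \end{equation*}
\end{proposition}
\begin{proof}
  For a divisible group $G$, let $I_G$ represent the cohomology theory $X\mapsto\Hom(\pi_*X,G)$. Let $I$ be the fiber of $I_{\Q_p}\to I_{\Q_p/\Z_p}$. There are natural exact sequences
  \begin{equation*}
    0\to\Ext(\pi_{j-1}X,\Z_p)\to\pi_{-j}F(X,I)\to\Hom(\pi_jX,\Z_p)\to 0.
  \end{equation*}
  They show that the fiber of the map of $ku$-modules $F(ku[u^{-1}],I)\to F(ku,I)$ has homotopy $uP(u)$. This fiber is $p$-complete, and a generator of its $\pi_2$ identifies it with $\Sigma^2ku_p$. Applying $F_{ku}(N,-)$, we obtain a cofiber sequence of $ku$-modules
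  \begin{equation*}
    F(N[u^{-1}],I)\longrightarrow F(N,I)\longrightarrow\Sigma^3F_{ku}(N,ku_p).
  \end{equation*}
  The second and third terms have no homotopy in positive degrees, by Lemma~\ref{lem:bottom} and Theorem~\ref{thm:cohomology}. So neither has the first. Being $2$-periodic, the first term is contractible. Thus $\pi_{-j}F(N,I)\cong\bR^{j+3}\cong\cQ^{j+3}$.
\end{proof}

The groups $\pi_jN$ are finitely generated and $\cQ$ is concentrated in even degrees. Taking $j$ even in the proposition, we see that $\pi_*N$ is finite in even degrees and torsion-free in odd degrees. Taking $j$ odd and using Lemma~\ref{lem:model}(3), we get $u$-linear isomorphisms
\begin{equation}\label{eq:duals}
  \Hom(\pi_{2k-3}N,\Z_p)\cong\cQ_0^{2k},\qquad \Ext(\pi_{2k-4}N,\Z_p)\cong\cQ_+^{2k}.
\end{equation}

\subsection{A presentation of $\THH_*(ku)$}

We begin with the torsion-free part.

\begin{proposition}\label{prop:free}
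  The $\Z_{(p)}[u]$-module $\pi_{\odd}N$ is presented by the generators $\sigma u$ and $\lambda_n$, $n\geq 1$, and the relations
  \begin{equation*}
    p\lambda_1=u^{p-2}\sigma u,\qquad p\lambda_{n+1}=u^{\delta_n}\lambda_n\quad(n\geq 1).
  \end{equation*}
\end{proposition}
\begin{proof}
  The module embeds in $\Q[u]\{\sigma u\}$, so the relations hold by Lemma~\ref{lem:log}. Let $k\geq 3$. By \eqref{eq:duals} and Lemma~\ref{lem:model}(3), the group $\pi_{2k-3}N$ is free of rank one. Its image under $u$ has index $p$ in $\pi_{2k-1}N$ if $k$ is a power of $p$, and index $1$ otherwise. By induction on $k$, starting from Lemma~\ref{lem:bottom}, the group $\pi_{2k-3}N$ is generated by $p^{-n}u^{k-3}\sigma u$, where $n$ is the largest integer with $p^n<k$.

  This generator is $u^{k-3}\sigma u$ if $n=0$, and $u^{k-1-p^n}\lambda_n$ otherwise. In degree $2k-3$, the module defined by the presentation is generated by the same monomial. It therefore maps isomorphically onto $\pi_{2k-3}N$.
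\end{proof}

The torsion is described by the transpose of \eqref{eq:beta}.

\begin{proposition}\label{prop:torsion}
  The $\Z_{(p)}[u]$-module $\cT=\pi_{\ev}N$ is presented by generators $t_{m,n}$ of degree $2m+2$, indexed by the admissible pairs with $m>0$, and the relations
  \begin{equation*}
    u^{p^n-2}t_{m,n}=0,\qquad pt_{m,n}=t_{m,\,n-1}+u^{\delta_n}t_{m-\delta_n,\,n+1}.
  \end{equation*}
  On the right, a symbol that is not one of the generators stands for zero.
\end{proposition}
\begin{proof}
  On finite $p$-groups, $\Ext(-,\Z_p)$ is Pontryagin duality. So by \eqref{eq:duals}, $\cT$ is the dual of $\cQ_+$, with degrees lowered by $4$. In each degree,
  \begin{equation*}
    0\to\cL_+\xrightarrow{\ p-\beta\ }\cL_+\to\cQ_+\to 0
  \end{equation*}
  is a resolution by free $\Z_p$-modules of finite rank. Hence $\cT$ is the cokernel of the transpose $p-\beta^\vee$ on the degreewise $\Z_p$-linear dual $\cL_+^\vee$.

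  Consider the basis of $\cL_+^\vee$ dual to the basis $u^is_{m,n}$, and let $t_{m,n}$ be dual to $u^{p^n-3}s_{m,n}$. Then $u^it_{m,n}$ is dual to $u^{p^n-3-i}s_{m,n}$, so
  \begin{equation*}
    \cL_+^\vee=\bigoplus P_{p^n-2}(u)\{t_{m,n}\}.
  \end{equation*}
  By \eqref{eq:beta}, the basis elements of $\cL_+$ whose image under $\beta$ involves $u^{p^n-3}s_{m,n}$ are $u^{p^{n-1}-3}s_{m,n-1}$ and $u^{p^n-3}s_{m-\delta_n,n+1}$, whenever they exist. The coefficient is $1$ in both cases. Thus
  \begin{equation*}
    \beta^\vee(t_{m,n})=t_{m,n-1}+u^{\delta_n}t_{m-\delta_n,n+1}.
  \end{equation*}
  This gives the presentation over $\Z_p[u]$. As the result is finite in each degree, the same presentation is valid over $\Z_{(p)}[u]$.
\end{proof}

It remains to put the two propositions together in the notation of \cite{Cha}.

\begin{theorem}\label{thm:main}
  Let $p$ be any prime. The $\Z_{(p)}[u]$-module $\THH_*(ku)$ has the generators
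  \begin{itemize}
  \item $1$ in degree $0$ and $\sigma u$ in degree $3$,
  \item $v_0^n\mu_{p^{n+1}}$ in degree $2p^{n+1}-1$, for $n\geq 0$,
  \item $v_0^h\sigma u\mu_m$ in degree $2m+2$, for $h\geq 0$ and $m$ a positive multiple of $p$,
  \end{itemize}
  where a factor $v_0^0$ is omitted from the notation. A complete set of relations is:
  \begin{enumerate}
  \item $p\cdot\mu_p=u^{p-2}\sigma u$;
  \item $p\cdot v_0^n\mu_{p^{n+1}}=u^{p^{n+1}-p^n}v_0^{n-1}\mu_{p^n}$ for $n\geq 1$;
  \item $v_0^h\sigma u\mu_m=0$ for $h\geq\nu(m)$;
  \item $u^{p^{\nu(m)-h}-2}\cdot v_0^h\sigma u\mu_m=0$ for $h<\nu(m)$;
  \item $p\cdot\sigma u\mu_m=v_0\sigma u\mu_m+u^{p^{n+1}-p^n}v_0^{\nu(b)}\sigma u\mu_{bp^{n+1}}$ when $m=(bp+p-1)p^n$ with $b\geq 1$ and $n\geq 1$;
  \item $p\cdot v_0^h\sigma u\mu_m=v_0^{h+1}\sigma u\mu_m$ for all pairs $(h,m)$ not covered by 5.
  \end{enumerate}
\end{theorem}
\begin{proof}
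  We have $\THH_*(ku)=\Z_{(p)}[u]\oplus\pi_{\odd}N\oplus\cT$. Set
  \begin{equation*}
    v_0^n\mu_{p^{n+1}}=\lambda_{n+1},\qquad v_0^h\sigma u\mu_m=t_{m,\,\nu(m)-h}.
  \end{equation*}
  Relations 1 and 2 are those of Proposition~\ref{prop:free}.

  In Proposition~\ref{prop:torsion}, the symbol $t_{m-\delta_n,n+1}$ is a generator exactly when $m-\delta_n=bp^{n+1}$ with $b\geq 1$, that is, when $m=(bp+p-1)p^n$. In that case $n=\nu(m)$ and $t_{m-\delta_n,n+1}=v_0^{\nu(b)}\sigma u\mu_{bp^{n+1}}$. For odd $p$, relations 3 to 6 are therefore a restatement of that proposition.

  For $p=2$, the list also contains the symbols $t_{m,1}$, which relation 4 sets to zero. Relations 5 and 6 for these symbols then read $0=u^2t_{4b,2}$ and $0=0$. Both follow from 4, so the presentation again reduces to that of Proposition~\ref{prop:torsion}.
\end{proof}

\subsection{The Bockstein spectral sequence}

Let $p$ be odd. In \cite{Cha}, the names of the generators record their images in $\THH_*(ku;H\Z_{(p)})$. We check that our generators have the same property, and we read off the differentials of \cite[Section~5.2]{Cha}.

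\begin{proposition}
  Let $m$ run through the positive multiples of $p$. The groups $\THH_{2m-1}(ku;H\Z_{(p)})$ and $\THH_{2m+2}(ku;H\Z_{(p)})$ are cyclic of order $p^{\nu(m)}$. One can choose generators $\mu_m$ and $\sigma u\mu_m$ for them, and choose the generators in Theorem~\ref{thm:main}, so that $v_0^n\mu_{p^{n+1}}$ reduces to $p^n\mu_{p^{n+1}}$ and $v_0^h\sigma u\mu_m$ reduces to $p^h\sigma u\mu_m$, and so that the differentials of the $u$-Bockstein spectral sequence are determined by
  \begin{equation*}
    d^{p^n-2}(p^{n-1}\mu_{(k+1)p^n})=p^{\nu(k)}u^{p^n-2}\sigma u\mu_{kp^n},\qquad k\geq 1,\ n\geq 1.
  \end{equation*}
\end{proposition}
\begin{proof}
  We use the exact sequences
  \begin{equation*}
    0\to\big(\THH_*(ku)/u\big)_j\to\THH_j(ku;H\Z_{(p)})\xrightarrow{\ \partial\ }\ker(u|\cT_{j-3})\to 0.
  \end{equation*}
  For even $j$ the last term vanishes, so all even classes are infinite cycles. By Proposition~\ref{prop:torsion}, the group in degree $2m+2$ is cyclic of order $p^{\nu(m)}$ on the image $\sigma u\mu_m$ of $t_{m,\nu(m)}$, and $t_{m,\nu(m)-h}$ reduces to $p^h\sigma u\mu_m$.

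  By Proposition~\ref{prop:modu} and universal coefficients, the non-zero odd groups are $\Z_{(p)}\{\sigma u\}$ and the cyclic groups of order $p^{\nu(m)}$ in degrees $2m-1$. The argument for Lemma~\ref{lem:model}(2), applied to $p-\beta^\vee$, computes the kernel of $u$ on $\cT_{2m-4}$. It has the generators $\tau_n=u^{p^n-3}t_{m-p^n,n}$, for $1\leq n\leq\nu(m)$ and $p^n<m$, and the relations $p\tau_n=\tau_{n+1}$, where all other $\tau_n$ are zero. Choose a generator $\mu_m$ with $\partial\mu_m=\tau_1$. Then $\partial(p^{n-1}\mu_m)=\tau_n$, which is the stated differential.

  For $m=p^n$, the kernel of $\partial$ is generated by $p^{n-1}\mu_{p^n}$, and also by the reduction of $\lambda_n$. These two classes thus agree up to a unit, which we remove by rescaling $\mu_{p^n}$. For $n=1$ nothing constrains this choice. For $n\geq 2$, multiply all the $t_{m',i}$ with $p^{n-1}\leq m'<p^n$ by the same unit, along with the generators defined from them above. This preserves the relations of Proposition~\ref{prop:torsion}, since $m'$ and $m'-\delta_i$ have the same number of digits in base $p$ whenever both occur in one relation.
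\end{proof}

\appendix
\section{Appendix: table of the cohomology rings used}

\begin{center}
  \begin{tabular}{|c|c|c|c|}\hline
    Name & Definition & Value & Reference \\\hline
    $\cD$ & $\THH^*(H\Z_{(p)};H\Z_p)$ & $\Gamma/(\gamma_1)$ & Proposition~\ref{prop:integers} \\\hline
    $\cE$ & $\THH^*(ku;H\Z_p)$ & $\cA\oplus x\cA$, $\cA=\Gamma/(\gamma_1,\gamma_2)$ & Proposition~\ref{prop:modu} \\\hline
    $\cR$ & $\THH^*(ku;ku_p)$ & $P(u)\oplus\cQ$ & Theorem~\ref{thm:cohomology} \\\hline
  \end{tabular}
\end{center}
The cohomological degrees are $|\gamma_m|=|c_m|=2m$, $|x|=3$, $|e_n|=2p^n$ and $|u|=-2$.

\begin{thebibliography}{99}

\bibitem{AHS} J.~F. Adams, A.~S. Harris and R.~M. Switzer. Hopf algebras of cooperations for real and complex $K$-theory. \emph{Proc. London Math. Soc. (3)}, 23:385--408, 1971.

\bibitem{AKC} G. Angelini-Knoll and M. Chaminadour. Topological Hochschild homology of truncated Brown--Peterson spectra II. arXiv:2603.11440, 2026.

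\bibitem{AHL} V. Angeltveit, M.~A. Hill and T. Lawson. Topological Hochschild homology of $\ell$ and $ko$. \emph{Amer. J. Math.}, 132(2):297--330, 2010.

\bibitem{AR} V. Angeltveit and J. Rognes. Hopf algebra structure on topological Hochschild homology. \emph{Algebr. Geom. Topol.}, 5:1223--1290, 2005.

\bibitem{Aus} Ch. Ausoni. Topological Hochschild homology of connective complex $K$-theory. \emph{Amer. J. Math.}, 127(6):1261--1313, 2005.

\bibitem{BMS} B. Bhatt, M. Morrow and P. Scholze. Topological Hochschild homology and integral $p$-adic Hodge theory. \emph{Publ. Math. IH\'ES}, 129:199--310, 2019.

\bibitem{Bok} M. B\"okstedt. The topological Hochschild homology of $\Z$ and $\Z/p$. Preprint, Universit\"at Bielefeld, 1985.

\bibitem{Bru} M. Brun. Topological Hochschild homology of $\Z/p^n$. \emph{J. Pure Appl. Algebra}, 148:29--76, 2000.

\bibitem{Cha} M. Chaminadour. A computation of $\THH_*(ku)$ using a gathered spectral sequence. arXiv:2511.02346, 2025.

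\bibitem{DG} D.~M. Davis and J.~P.~C. Greenlees. Gorenstein duality and universal coefficient theorems. arXiv:2206.11391, 2022.

\bibitem{EKMM} A.~D. Elmendorf, I. Kriz, M.~A. Mandell and J.~P. May. \emph{Rings, modules, and algebras in stable homotopy theory}. Mathematical Surveys and Monographs 47, American Mathematical Society, 1997.

\bibitem{FP} V. Franjou and T. Pirashvili. On the Mac Lane cohomology for the ring of integers. \emph{Topology}, 37:109--114, 1998.

\bibitem{GS} J.~P.~C. Greenlees and V. Stojanoska. Anderson and Gorenstein duality. arXiv:1705.02664, 2017.

\bibitem{Hon} E. H\"oning. On the Brun spectral sequence for topological Hochschild homology. \emph{Algebr. Geom. Topol.}, 20:817--863, 2020.

\bibitem{KN} A. Krause and T. Nikolaus. B\"okstedt periodicity and quotients of DVRs. \emph{Compos. Math.}, 158, 2022. arXiv:1907.03477.

\bibitem{Lee} D.~J. Lee. Integral topological Hochschild homology of connective complex $K$-theory. arXiv:2206.02411, 2022.

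\bibitem{MS} J.~E. McClure and R.~E. Staffeldt. On the topological Hochschild homology of $bu$, I. \emph{Amer. J. Math.}, 115(1):1--45, 1993.

\end{thebibliography}

\end{document}
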